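\documentclass[final,1p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{frontmatter}
\title{Dimensions of alternant codes and weight hierarchies of BCH codes over $\GF(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
BCH codes of every length, their shortenings, and Goppa codes are all alternant codes. We determine asymptotically how large the dimension of such a code can be. An alternant code over $\GF(q)$ of length $N$ and designed distance $\delta\to\infty$ has rate at most $\exp(-(1-1/q-o(1))\delta\log_qN/N)$, whatever its defining field, support and multipliers. Narrow-sense primitive BCH codes attain this exponent whenever $\delta=o(N)$. For fixed $\delta$, primitive BCH codes have the least redundancy among alternant codes, up to an additive constant. We then find the order of magnitude of every generalized Hamming weight of the narrow-sense primitive BCH codes of length $n$ and limiting rate $R\in(0,1)$: it is $d_\rho=\Theta(n/\ln(n/\rho))$. A subcode supported on $\gamma n$ coordinates has dimension at most $(\gamma R^{1/\gamma}+o(1))n$, and this is attained when $1/\gamma$ is a power of $q$ or a divisor of $n$.
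\end{abstract}
\end{frontmatter}

\section{Introduction}

Fix a prime power $q$, and put $\omega=1-1/q$. Let $K$ be any finite extension of $\GF(q)$. Choose distinct elements $x_1,\dots,x_N$ of $K$, nonzero elements $v_1,\dots,v_N$ of $K$, and an integer $1\le r<N$. The code
$$\A=\Big\{c\in\GF(q)^N:\ \sum_{i=1}^Nc_iv_ix_i^{\,l}=0\ \text{ for }0\le l<r\Big\}$$
is an \emph{alternant code} of length $N$ and \emph{designed distance} $\delta=r+1$. Its minimum distance is at least $\delta$. Its dimension is denoted by $k$ and is assumed to be positive.

Taking $N=n$, $x_i=\beta^i$ and $v_i=\beta^{ib}$, with $\beta$ a primitive $n$-th root of unity, gives the \emph{BCH code} $\C_{(q,n,\delta,b)}$. It is \emph{primitive} if $n=q^m-1$ and \emph{narrow-sense} if $b=1$. Goppa codes are alternant as well. The codewords of $\A$ supported on a given set of more than $r$ coordinates form an alternant code with the same designed distance.

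The \emph{generalized Hamming weight} $d_\rho$ of a linear code is the least support size of a subcode of dimension $\rho$. The sequence $d_1,\dots,d_k$ is the \emph{weight hierarchy} \cite{Wei}. It begins with the minimum distance and has as many terms as the dimension. Equivalently, one studies the largest dimension $\kappa(s)$ of a subcode supported on at most $s$ coordinates \cite{Forney}.

The dimension of BCH codes has mostly been studied one family of lengths at a time, by counting cyclotomic cosets. Berlekamp \cite{Ber67} counted the information symbols of narrow-sense primitive codes. Aly, Klappenecker and Sarvepalli \cite{AKS} treated general lengths with small $\delta$. Liu, Ding and Li \cite{LDL} handled wider ranges for the lengths $q^m-1$, $(q^m-1)/(q-1)$ and $q^m+1$, and stressed how little is known for other lengths. See \cite{ZZWY} for recent dimension formulas and \cite{ZYZYX} for recent work on minimum distances. Lin and Weldon \cite{LW} showed that long primitive BCH codes are bad, and Berlekamp \cite{Ber72} found that the binary ones of rate $R$ have distance about $2n\ln(1/R)/\log_2n$.

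Coset counting is not available for a general alternant code. There are lower bounds on the dimension \cite{Delsarte,Stichtenoth}, and exact values for special Goppa codes of small degree \cite{Vlugt}. General upper bounds on codes cannot even force $\delta=o(N)$ at positive rate, since asymptotically good codes exist. The results on weight hierarchies of BCH codes known to us concern small $\rho$ or special designed distances; see, for example, \cite{FTW,GV}.

This paper proves that every sequence of alternant codes with $\delta\to\infty$ satisfies
$$\ln\frac Nk\ \ge\ (\omega-o(1))\,\frac{\delta\log_qN}{N},$$
with equality for narrow-sense primitive BCH codes with $\delta=o(N)$ (Theorem \ref{main}). Thus no other length, offset, Goppa polynomial or shortening improves on these codes asymptotically. Theorem \ref{small} covers fixed $\delta$. Because the bound holds for every support, it also controls every subcode of a BCH code. With matching constructions, this gives the order of the whole weight hierarchy at positive rate, and the exact asymptotics of $\kappa$ at infinitely many relative support sizes (Theorem \ref{hier}). To our knowledge these results are new.

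\section{Some general results on the dimension of alternant codes}

Vectors in $K^N$ are multiplied coordinatewise, and $\perp$ refers to the standard bilinear form. Write $x=(x_i)$ and $v=(v_i)$. For $j\ge0$, define
$$V_j=\spn_K\{(vx^l)^{q^j}:0\le l<r\},\qquad W_j=V_0+\dots+V_j,\qquad w_j=\dim W_j,$$
and put $w_{-1}=0$. The following facts go back to Delsarte's description of the dual code \cite{Delsarte}.

\begin{lemma}\label{basic}
We have $k\le N-w_j$ for all $j$, with equality when $j+1\ge[K:\GF(q)]$. Moreover, $\dim(V_a+\dots+V_{a+j})=w_j$ for all $a$, and $w_j-w_{j-1}$ is nonincreasing in $j$.
\end{lemma}

\begin{proof}
The map $f\mapsto f^q$ is a semilinear bijection of $K^N$. It fixes $\A$ pointwise and sends $V_j$ onto $V_{j+1}$. Hence $\A\subseteq W_j^\perp$, and the assertion about $V_a+\dots+V_{a+j}$ follows. If $j+1\ge[K:\GF(q)]$, then $W_j^\perp$ is stable under this map, so it has a basis in $\GF(q)^N$. Finally, $w_j-w_{j-1}$ is the dimension gained by adding $V_0$ to $V_1+\dots+V_j$. This gain cannot increase with $j$.
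\end{proof}

We use Harris's inequality \cite{Harris} in the following form. Under the uniform distribution on a product of finite chains, the probability of an intersection of increasing events is at least the product of their probabilities. The same holds for decreasing events.

Let $n=q^m-1$. For $0\le e\le n$, let $\tau(e)$ be obtained by moving the leading digit of the $m$-digit base-$q$ expansion of $e$ to the end. For $2\le D\le n$, put
$$G_D=\{0\le e\le n:\ \tau^j(e)\ge D\text{ for all }j\}.$$
Since $\tau(e)\equiv qe\pmod n$, the code $\C_{(q,n,D,1)}$ has dimension $|G_D|$. The next estimate is in line with \cite{Ber67,Ber72}. We include a proof for all $q$.

\begin{proposition}\label{bch}
If $m\to\infty$ and $\delta=o(n)$, then $\ln(n/|G_\delta|)\le(\omega+o(1))m\delta/n$.
\end{proposition}

\begin{proof}
Let $e$ be uniform on $\{0,\dots,n\}$ and put $t=\delta/q^m$. Choose $u\to\infty$ with $u=o(m)$ and $ut\to0$. Split $0,\dots,m-1$ into $\lceil m/u\rceil$ intervals of length at most $u$.

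Suppose that $\tau^j(e)<\delta$ for some $j$ in a given interval of length $u'$, and take the least such $j$. If $q\mid\tau^j(e)$, then $\tau^{j-1}(e)=\tau^j(e)/q<\delta$. So either $j$ is the first index of the interval, or $q\nmid\tau^j(e)$. At most $\omega\delta$ integers in $[0,\delta)$ are not divisible by $q$. Our supposition therefore has probability at most $t(1+\omega u')=o(1)$.

Its complement is increasing in the digits of $e$. Harris's inequality gives
$$\ln\frac{q^m}{|G_\delta|}\le(1+o(1))\,t\,(\lceil m/u\rceil+\omega m),$$
and the claim follows.
\end{proof}

\section{The case that $\delta$ is small}

In this section, $\sigma=r-\lceil r/q\rceil$.

\subsection{Auxiliary results about arithmetic progressions}

\begin{lemma}\label{ap}
Take $s\ge1$ arithmetic progressions of integers, each with $r$ terms, whose differences are distinct powers of $q$. Their union has at least $r+(s-1)\sigma$ elements.
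\end{lemma}

\begin{proof}
We use induction on $s$. Let $q^i$ be the smallest difference. Each of the other $s-1$ progressions lies in one residue class modulo $q^{i+1}$. Suppose that they occupy $t$ classes. Applying the induction hypothesis in each class shows that their union has at least $tr+(s-1-t)\sigma$ elements.

The progression with difference $q^i$ has at most $\lceil r/q\rceil=r-\sigma$ terms in any class. It therefore adds at least $r-t(r-\sigma)$ elements. The two counts sum to $r+(s-1)\sigma$.
\end{proof}

\subsection{The redundancy of alternant codes}

\begin{theorem}\label{small}
Every alternant code satisfies
$$N-k\ge(r-\lceil r/q\rceil)\,\lfloor\log_q(N/r)\rfloor.$$
For fixed $\delta$, the codes $\C_{(q,q^m-1,\delta,0)}$ attain this bound up to an additive constant.
\end{theorem}

\begin{proof}
Put $j=\lfloor\log_q(N/r)\rfloor-1$. We may assume $j\ge0$. Let $\mathcal P$ be the $K$-space of vectors
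$$\big(P_0(X),P_1(X^q),\dots,P_j(X^{q^j})\big),\qquad \deg P_i<r.$$
Send such a vector to $\sum_iv^{q^i}P_i(x^{q^i})\in W_j$. This map is onto. Let $\mathcal R$ be its kernel, and let $M\subseteq K(X)^{j+1}$ be the $K(X)$-span of $\mathcal R$.

We claim that $M$ contains none of the standard basis vectors $e_0,\dots,e_j$. Suppose that $e_i\in M$. Choose elements of $\mathcal R$ forming a basis of $M$, arrange them as the rows of a matrix, and let $\Delta(X)$ be a nonzero maximal minor. The degree bounds on the columns give
$$\deg\Delta\le(r-1)(1+q+\dots+q^j)<rq^{j+1}\le N.$$
By Cramer's rule, $\Delta e_i$ is a combination of the rows with coefficients in $K[X]$. Evaluate at $x_l$ and take the inner product with $(v_l,v_l^q,\dots,v_l^{q^j})$. Every row gives zero, so $\Delta(x_l)v_l^{q^i}=0$. Thus $\Delta$ has $N$ distinct roots, a contradiction.

The field $K(X)$ is infinite. Hence some $K(X)$-linear functional vanishes on $M$ and takes a nonzero value $g_i$ at every $e_i$. Its restriction to $\mathcal P$ factors through $\mathcal P/\mathcal R\cong W_j$. The image contains the rational functions $g_iX^{lq^i}$ for $0\le i\le j$ and $0\le l<r$. Their degrees, meaning numerator degree minus denominator degree, form $j+1$ progressions as in Lemma \ref{ap}. Rational functions of distinct degrees are independent over $K$. Therefore
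$$N-k\ge w_j\ge r+j\sigma\ge(j+1)\sigma.$$

The zeros of $\C_{(q,q^m-1,\delta,0)}$ are $1$ and the conjugates of the $\sigma$ elements $\beta^l$ with $0<l<r$ and $q\nmid l$. Its redundancy is thus at most $1+m\sigma$.
\end{proof}

Codes of fixed minimum distance with smaller redundancy than BCH codes exist over suitable fields \cite{YD}. By Theorem \ref{small}, such an improvement cannot come from the designed distance of an alternant code.

\section{The case that $\delta$ is large}

\subsection{Auxiliary results about degrees}

Put $y_i=\big(v_i\prod_{l\ne i}(x_i-x_l)\big)^{-1}$ and $y=(y_i)$. For each $j\ge0$, every $f\in K^N$ has a unique expression
$$f=y^{q^j}P(x^{q^j}),\qquad P\in K[X],\quad\deg P<N.$$
Define $\deg_jf=\deg P$. The duality of generalized Reed--Solomon codes \cite[Ch.~10]{MS} gives
\begin{equation}\label{dual}
V_j^\perp=\{f:\deg_jf<N-r\}.
\end{equation}
The dimension of a subspace of $K^N$ equals the number of distinct values of $\deg_j$ on its nonzero elements.

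Throughout this section, let
$$\ell=\lfloor\log_qr\rfloor,\qquad z=x^{q^\ell},\qquad u_i=q^{\ell-i},\qquad A_i=\lfloor r/u_i\rfloor\quad(0\le i\le\ell).$$
Multiplication by $z$ raises $\deg_i$ by $u_i$, provided the result is below $N$. So one multiplier acts on all these degrees, at geometrically decreasing speeds. We use up the room left by \eqref{dual} for one index after another. For a subspace $E$, write $E(A)=E+zE+\dots+z^AE$.

\begin{lemma}\label{shift}
Let $0\le h\le\ell$, and let $E$ be a subspace of $W_h^\perp$. Then
$$\dim E\le\exp\Big(-\frac rN(\omega h-2)\Big)\dim E(A_h).$$
\end{lemma}

\begin{proof}
Assume $E\ne0$. Put $A_{-1}=0$ and $a_i=A_i-A_{i-1}$. Fix $0\le i\le h$, and let $S$ be the set of values of $\deg_i$ on the nonzero elements of $E(A_{i-1})$. Since $A_iu_i\le r$, equation \eqref{dual} shows that every element of $S$ is less than
$$N-r+A_{i-1}u_i\le N-a_iu_i.$$
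A residue class modulo $u_i$ thus contains at most $\lceil N/u_i\rceil-a_i$ elements of $S$.

In each class that meets $S$, take an element of $E(A_{i-1})$ of largest degree, and multiply it by $z,\dots,z^{a_i}$. The resulting degrees are below $N$, lie in the same class, and are not in $S$. Hence
$$\dim E(A_i)\ge|S|\Big(1+\frac{a_i}{\lceil N/u_i\rceil-a_i}\Big).$$
Equivalently,
\begin{equation}\label{step}
\frac{\dim E(A_{i-1})}{\dim E(A_i)}\le1-\frac{a_i}{\lceil N/u_i\rceil}
\le\exp\Big(-\frac{a_iu_i}{N}+\frac{a_iu_i^2}{N^2}\Big).
\end{equation}

Now sum by parts. Using $A_iu_i\ge r-u_i$ and $\omega\sum_{i<h}u_i=u_0-u_h$, we obtain
$$\sum_{i=0}^ha_iu_i=A_hu_h+\omega\sum_{i<h}A_iu_i\ge r-u_0+\omega hr\ge\omega hr.$$
Also, $a_iu_i\le r$ and $\sum_iu_i\le2u_0<2N$, so $\sum_ia_iu_i^2\le2rN$. Multiplying \eqref{step} over $0\le i\le h$ proves the lemma.
\end{proof}

\subsection{The dimension of alternant codes}

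\begin{theorem}\label{large}
Put $\theta=r(\omega\log_qr-3)$. Every alternant code satisfies
$$k\le N\exp(-\theta/N).$$
Its generalized Hamming weights satisfy $d_\rho\ge\theta/\ln(N/\rho)$ for $1\le\rho\le k$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{shift} to $E=W_\ell^\perp$ with $h=\ell$. The first assertion follows from $k\le\dim E$, $\dim E(A_\ell)\le N$ and $\ell>\log_qr-1$.

A subcode of dimension $\rho$ and support size $d_\rho$ lies in an alternant code of length $d_\rho$ with the same $r$. Hence $\rho\le d_\rho\exp(-\theta/d_\rho)\le N\exp(-\theta/d_\rho)$.
\end{proof}

Theorem \ref{small} has the factor $\log_q(N/r)$, and Theorem \ref{large} has the factor $\log_qr$. When $r$ is an intermediate power of $N$, the following argument obtains their sum.

\begin{proposition}\label{middle}
Fix $\varepsilon>0$. If $N^\varepsilon\le r\le N^{1-\varepsilon}$ and $N\to\infty$, then
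$$N-k\ge(\omega-o(1))\,r\log_qN.$$
\end{proposition}

\begin{proof}
Put
$$g=\lceil2\log_q\log_qN\rceil,\qquad h=\ell-g,\qquad L=\lfloor\log_qN\rfloor-g,\qquad A=A_h.$$
For large $N$ we have $0<h<\ell<L$. Also $A\le r/q^g$.

We enlarge $V_{h+1}+\dots+V_L$ to a space that is almost stable under $z$. For $h<i\le\ell$, let $Y_i=V_i$, and let $Y_i^-$ be spanned by the vectors $(vx^l)^{q^i}$ with $0\le l<r-Au_i$. For $\ell<i\le L$, let
$$Y_i=\spn_K\{v^{q^i}z^l:0\le l<rq^{i-\ell}\}\supseteq V_i,$$
and obtain $Y_i^-$ by omitting the last $A$ generators. Put $Y=\sum_iY_i$ and $Y^-=\sum_iY_i^-$. Then $z^lY^-\subseteq Y$ for $0\le l\le A$. Counting generators gives
\begin{align*}
\dim Y-\dim Y^-&\le A\sum_{h<i\le\ell}u_i+AL\le2r,\\
\dim Y&\le gr+2rq^{L-\ell}\le gr+2q^{L+1}=o(N).
\end{align*}

Let $E=(W_h+Y)^\perp$. Then $E(A)$ is orthogonal to $Y^-$. With $\pi=\exp(-(\omega h-2)r/N)\le1$, Lemma \ref{shift} yields $\dim E\le\pi(N-\dim Y+2r)$. Since $h\to\infty$ and $hr/N\to0$, it follows that
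$$\dim(W_h+Y)-\dim Y\ge(1-\pi)(N-\dim Y)-2r=(\omega-o(1))hr.$$
Adding $W_h$ to the smaller space $V_{h+1}+\dots+V_L$ gains at least as much dimension. By Lemma \ref{basic}, this means that
$$w_L-w_{L-h-1}\ge(\omega-o(1))hr.$$
The left side is the sum of the last $h+1$ of the $L+1$ nonincreasing increments that make up $w_L$. Consequently
$$N-k\ge w_L\ge\frac{L+1}{h+1}(w_L-w_{L-h-1})\ge(\omega-o(1))\,r\log_qN.$$
\end{proof}

\begin{theorem}\label{main}
Every sequence of alternant codes over $\GF(q)$ with $\delta\to\infty$ satisfies
$$\ln\frac Nk\ge\Big(1-\frac1q-o(1)\Big)\frac{\delta\log_qN}{N}.$$
Equality holds for the codes $\C_{(q,q^m-1,\delta,1)}$ when $\delta\to\infty$ and $\delta=o(q^m)$.
\end{theorem}

\begin{proof}
It suffices to prove the inequality along subsequences on which $\log r/\log N$ converges. If the limit is $1$, apply Theorem \ref{large}. Otherwise use $\ln(N/k)\ge(N-k)/N$, together with Theorem \ref{small} if the limit is $0$, and Proposition \ref{middle} if it lies in $(0,1)$. The assertion about equality follows from Proposition \ref{bch}.
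\end{proof}

The bound on the designed distance in \cite{Ber72} therefore holds for the entire class.

\begin{corollary}\label{rate}
Alternant codes of length $N\to\infty$ and rate at least $R$, where $0<R<1$, have
$$\delta\le\Big(\frac q{q-1}+o(1)\Big)\frac{N\ln(1/R)}{\log_qN}.$$
This applies in particular to Goppa codes, and to BCH codes of any length and offset.
\end{corollary}

\section{The weight hierarchy of primitive BCH codes}

In this section, $n=q^m-1$, $K=\GF(q^m)$ and $\C=\C_{(q,n,\delta,1)}$. Let $\widehat\C_D$ be the space of functions $f:K\to\GF(q)$ with $\sum_{x\in K}f(x)x^l=0$ for $0\le l<D$, where $0^0=1$. Deleting the coordinate $0$ maps $\widehat\C_\delta$ isomorphically onto $\C$.

\subsection{Auxiliary results about subcodes with small support}

\begin{lemma}\label{subspace}
Let $U$ be a $\GF(q)$-subspace of $K$ with $N=|U|>\delta$. The words of $\widehat\C_\delta$ supported on $U$ form a space of dimension at least $N(1-\delta/N)^m$.
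\end{lemma}

\begin{proof}
These words form an alternant code on $U$ with $v=1$ and $r=\delta$. Its spaces $V_j$ are invariant under translation by $U$. By Lemma \ref{basic}, it suffices to prove that
\begin{equation}\label{codim}
N-\dim(W+V_j)\ge(1-\delta/N)(N-\dim W)
\end{equation}
for every translation-invariant subspace $W$ of $K^U$.

Represent functions on $U$ by polynomials of degree less than $N$ in $X=x^{q^j}$. Let $S$ be the set of degrees of the nonzero elements of $W$. If $P\in W$, then $W$ contains
$$P(X+b)=\sum_{l<N}b^lP^{[l]}(X)$$
for $N$ distinct values of $b$, where $P^{[l]}$ is the $l$-th Hasse derivative. Inverting a Vandermonde matrix shows that each $P^{[l]}$ lies in $W$.

Let $p$ be the characteristic. By Lucas's theorem, $S$ is closed under lowering base-$p$ digits. So is $[0,\delta)$. As $N$ is a power of $p$, Harris's inequality gives
$$\dim(W\cap V_j)=|S\cap[0,\delta)|\ge\frac\delta N\dim W.$$
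This is equivalent to \eqref{codim}.
\end{proof}

The next construction sums codewords over the fibres of a polynomial map. Linearized polynomials were used by Kasami and Lin \cite{KL} to transfer words of low weight between BCH codes.

\begin{lemma}\label{fibre}
Let $a$ be a power of $q$ or a divisor of $n$, with $D=a\delta\le n$. Then $\C$ satisfies
$$\kappa(n/a)\ge|\{e\in G_D:a\mid e\}|.$$
\end{lemma}

\begin{proof}
If $a\mid n$, let $\phi(X)=X^a$. Otherwise let $\phi(X)=\prod_{u\in B}(X-u)$, where $B$ is a $\GF(q)$-subspace of $K$ of size $a$. In both cases $\phi(K)$ has at most $n/a$ nonzero elements. Define
$$(\phi_*f)(y)=\sum_{\phi(x)=y}f(x).$$
If $f\in\widehat\C_D$ and $0\le l<\delta$, then $\sum_y(\phi_*f)(y)y^l=\sum_xf(x)\phi(x)^l=0$, since $\deg\phi^l<D$. Thus $\phi_*\widehat\C_D$ is a subcode of $\widehat\C_\delta$ supported on $\phi(K)$. Its dimension equals the rank of $\phi_*$ on the $K$-span of $\widehat\C_D$.

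For $e\in G_D$, the monomial $x^{n-e}$ and all its conjugates are orthogonal to $1,x,\dots,x^{D-1}$. Hence $x^{n-e}$ lies in that span. Suppose also that $a\mid e$, and put $i=n-e$.

If $\phi=X^a$, then $(\phi_*x^i)\circ\phi=ax^i$ on $K^*$. These functions are independent, since $0\le i<n$ and $a\ne0$ in $K$.

In the other case, $(\phi_*x^i)\circ\phi=\sum_{u\in B}(x+u)^i$. The derivative $\phi'$ is a nonzero constant. By Lagrange interpolation, $\sum_{u\in B}u^l$ is zero for $l<a-1$ and nonzero for $l=a-1$. Since $i\equiv-1\pmod a$, Lucas's theorem gives $\binom i{a-1}=1$ in $K$. The displayed sum therefore has degree exactly $i-a+1$. These degrees are distinct and below $q^m$, so the functions are again independent.
\end{proof}

\begin{lemma}\label{equi}
If $a$ is fixed and $D=O(n/m)$, then $|\{e\in G_D:a\mid e\}|=|G_D|/a+o(n)$.
\end{lemma}

\begin{proof}
Put $s=\lceil2\log_qm\rceil$. Call an index $j$ \emph{regular} if none of the $s$ leading digits of $\tau^j(e)$ comes from the last $s$ positions of $e$. At most $2s$ indices are not regular. Let $G'$ consist of the integers $0\le e\le n$ with
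$$\lfloor\tau^j(e)/q^{m-s}\rfloor>\lfloor D/q^{m-s}\rfloor\quad\text{for all regular }j.$$
An element of $G_D\setminus G'$ gives equality here for some $j$. An element of $G'\setminus G_D$ has $\tau^j(e)<D$ for some $j$ that is not regular. The two sets thus differ in at most $mq^{m-s}+2sD=o(n)$ elements. Finally, $G'$ is a disjoint union of intervals of length $q^s\to\infty$, so multiples of $a$ make up a fraction $1/a+o(1)$ of it.
\end{proof}

\subsection{Narrow-sense primitive BCH codes of positive rate}

\begin{theorem}\label{hier}
Let $m\to\infty$, and suppose that the rate of $\C_{(q,q^m-1,\delta,1)}$ tends to $R\in(0,1)$.

1) Uniformly for $1\le\rho\le k$,
$$(1-o(1))\frac{n\ln(1/R)}{\ln(n/\rho)}\le d_\rho\le c\,\frac{n}{\ln(n/\rho)},$$
where $c$ depends only on $q$ and $R$.

2) For every fixed $\gamma\in(0,1]$, we have $\kappa(\gamma n)\le(\gamma R^{1/\gamma}+o(1))n$.

3) If $a$ is a fixed power of $q$, or a fixed divisor of all the lengths $n$, then
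$$\kappa(n/a)=(R^a/a+o(1))n.$$
\end{theorem}

\begin{proof}
Put $\lambda=\ln(1/R)$. We have $\delta\to\infty$ because $n-k\le m\delta$, and $\delta=o(n)$ by Corollary \ref{rate}. Theorem \ref{main} then gives $\omega m\delta/n\to\lambda$. So the quantity $\theta$ in Theorem \ref{large} is $(\lambda+o(1))n$.

1) The lower bound is Theorem \ref{large}. For the upper bound, put $\Lambda=\ln(n/\rho)$ and $B=\max\{4,2\ln q,1/\lambda\}$. Let $N$ be the least power of $q$ with $N\ge Bm\delta/\Lambda$. Since $\Lambda\le m\ln q$, we have $N\ge2\delta$. For large $m$, we also have $N\ge n/\Lambda$.

If $N>q^m$, then $d_\rho\le N$ trivially. Otherwise Lemma \ref{subspace} provides a subcode with support size at most $N$ and dimension at least
$$Ne^{-2m\delta/N}\ge\frac n\Lambda e^{-\Lambda/2}\ge ne^{-\Lambda}=\rho.$$
In both cases $d_\rho\le N\le qBm\delta/\Lambda$, and $m\delta=O(n)$.

2) By Theorem \ref{large}, a nonzero subcode with support size $N\le\gamma n$ has dimension at most $Ne^{-\theta/N}\le\gamma ne^{-\theta/(\gamma n)}$.

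3) Theorem \ref{main}, applied with designed distance $a\delta$, gives $|G_{a\delta}|=(R^a+o(1))n$. Lemmas \ref{fibre} and \ref{equi} give the lower bound, and part 2) gives the upper bound.
\end{proof}

When $\delta$ is small, the weight distribution of a binary BCH code is close to binomial \cite{Sid}. At positive rate below one, a binomial spectrum would predict no nonzero words of small relative weight. Taking $a=q^s\ge1/\varepsilon$ in part 3) shows that this fails even on the exponential scale.

\begin{corollary}
For every fixed $\varepsilon>0$, the codes in Theorem \ref{hier} have $q^{\Omega(n)}$ words of weight at most $\varepsilon n$. They are therefore not list decodable with lists of subexponential size at any fixed positive relative radius.
\end{corollary}

\section{Conclusions and remarks}

Theorems \ref{small} and \ref{main} show that primitive BCH codes have asymptotically the largest dimension among alternant codes, both for fixed designed distance and throughout the range $\delta\to\infty$, $\delta=o(N)$. The explicit bounds in Theorems \ref{small} and \ref{large} hold for every BCH code. In particular, Theorem \ref{large} bounds every generalized Hamming weight for the three types of lengths in \cite{LDL}, with arbitrary offset.

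These bounds concern the designed distance. They do not limit the true minimum distance, which for suitable Goppa codes meets the Gilbert--Varshamov bound \cite[Ch.~12]{MS}.

Two questions remain open here. First, when $\delta/N$ tends to a positive constant, Theorem \ref{large} gives $k\le N^{1-c'}$ for some $c'>0$, but we have not found the best exponent. Second, Theorem \ref{hier} determines $d_\rho$ only up to a constant factor in general. We do not know the asymptotic value of $\kappa(\gamma n)/n$ for $\gamma$ other than those in part 3).

\end{document}
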